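\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\ev}{\mathsf{ev}}

\title{Algebraic geometry codes under random erasures:\\ capacity with bounded overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many random erasures an algebraic geometry code can correct.
We show that every such code of rate $R$ and relative designed distance $\delta$ corrects any fraction of random erasures below $\min\{1-R,\sqrt{\delta}\}$, and that hyperelliptic curves attain this bound.
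Thus a code of length $N$ on a curve of genus $g$ achieves capacity whenever $g/N\le R(1-R)$.
This includes the Tsfasman--Vl\u{a}du\c{t}--Zink codes, for an interval of rates, over every fixed field of square order $q\ge 49$.
When $g/N$ stays strictly below this limit, we show that the number of symbols needed for decoding exceeds the dimension by only $O(1)$, with an exponential tail.
As an application, the secret sharing schemes of Chen and Cramer (2006) behave on random coalitions like threshold schemes, up to a bounded number of players.
The overhead bound holds for every linear code whose distance and dual distance satisfy one linear inequality.
Over a fixed prime field, we prove that all such codes have the same limiting overhead distribution as a uniformly random linear code.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Algebraic geometry codes carry much of the theory of Reed--Solomon codes over to alphabets whose size does not grow with the block length.
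The price is the genus $g$ of the underlying curve.
A Reed--Solomon code of dimension $K$ can be decoded from any $K$ symbols, while the corresponding guarantee for an algebraic geometry code asks for $K+g$ symbols.
Over a fixed field $\FF_q$, the Drinfeld--Vl\u{a}du\c{t} bound \cite{VD83} forces $g\ge(1-o(1))N/(\sqrt q-1)$ for a code of length $N$.
The guarantee therefore misses the capacity of the erasure channel by a constant.

We will be concerned with how much of this price is paid when the symbols received are random rather than adversarial.
In coding terms, the question is whether algebraic geometry codes over a fixed field achieve capacity on the erasure channel.
Peng, Chen, and Zhao \cite{PCZ21} raised it in the language of secret sharing, and answered it when $q\to\infty$ and $g=o(\sqrt q)$.
We will see that, until the genus reaches a specific constant fraction of the length, only a bounded number of extra symbols is needed.

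\begin{definition}[Algebraic geometry codes \cite{Gop81}]
\label{def:ag}
Let $\sX$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\FF_q$, and let $P_1,\dots,P_N$ be distinct rational points.
Let $G$ be a divisor of degree $m<N$ whose support avoids the $P_i$, with Riemann--Roch space $\sL(G)$.
The associated \emph{algebraic geometry (AG) code} is
\[
C=\{(f(P_1),\dots,f(P_N)): f\in\sL(G)\}\subseteq\FF_q^N.
\]
Its dimension is $K=\dim\sL(G)\ge m+1-g$, and its minimum distance is at least the \emph{designed distance} $d^*=N-m$.
\end{definition}

\begin{definition}[Overhead]
Let $C\subseteq\FF_q^N$ be a linear code of dimension $K$, with $0<K<N$.
Reveal the coordinates of a codeword in uniformly random order, and stop as soon as the codeword is determined.
The \emph{overhead} $\Theta(C)\ge0$ is the number of coordinates revealed, minus $K$.
\end{definition}

\noindent
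A sequence of codes with $K/N\to R$ \emph{achieves capacity} if, whenever the coordinates are erased independently with a fixed probability $\epsilon<1-R$, the remaining ones determine the codeword with probability tending to $1$.
The codeword can then be found by solving a linear system.
No codes of rate $R$ tolerate $\epsilon>1-R$.

\subsection{The erasure threshold}

Our first result says that passing from adversarial to random erasures replaces the relative designed distance by its square root, unless capacity intervenes first.
It assumes nothing about the curves, the divisors, or the fields.

\begin{theorem}
\label{thm:threshold}
Consider a sequence of AG codes with $N\to\infty$, $K/N\to R\in(0,1)$, and $d^*/N\to\delta>0$.
Erase each coordinate independently with a fixed probability
\begin{equation}
\label{eq:threshold}
\epsilon<\min\{1-R,\sqrt\delta\}.
\end{equation}
Then the remaining coordinates determine the codeword with probability $1-\exp(-\Omega(N))$.
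In particular, the codes achieve capacity if $\delta\ge(1-R)^2$, and hence if
\[
\limsup \frac{g}{N}\le R(1-R).
\]
\end{theorem}

The usual standing assumption on an AG code is $2g-2<m<N$.
In the corresponding range of $R$ and $\delta$, the bound \eqref{eq:threshold} is best possible.

\begin{proposition}
\label{prop:sharp}
Let $R\in(0,1)$ and $\max\{0,1-2R\}<\delta<1-R$.
There are AG codes on hyperelliptic curves, over fields of growing size, with $K/N\to R$, $d^*/N\to\delta$, and $g/N\to1-R-\delta$, for which decoding fails with probability tending to $1$ at every erasure probability $\epsilon>\sqrt\delta$.
\end{proposition}

\noindent
So $R(1-R)$ is exactly the largest value of $g/N$ that guarantees capacity.

\subsection{Bounded overhead}

Strictly below the critical genus, the gap to capacity is of order $1/N$.
This part of the argument uses no geometry.
For a linear code $C$ with minimum distance $d$, whose dual has minimum distance $d^\perp$, define
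\begin{equation}
\label{eq:lambda}
\alpha(C)=1-\frac{d}{N-K+1},\qquad
\beta(C)=1-\frac{d^\perp}{K+1},\qquad
\lambda(C)=\alpha(C)+\beta(C).
\end{equation}
By the Singleton bound, $\alpha(C)$ and $\beta(C)$ are nonnegative.
Also, $\lambda(C^\perp)=\lambda(C)$.

\begin{theorem}
\label{thm:overhead}
If $C$ is a linear code with $\lambda(C)<1$, then $\PP[\Theta(C)=u]\le\lambda(C)^u$ for all $u\ge1$.
\end{theorem}

\begin{theorem}
\label{thm:ag-overhead}
Let $C$ be an AG code and let $s=N-K+1-d^*$, so that $s\le g$.
Then
\[
\lambda(C)\le\frac{s}{N-K+1}+\frac{s}{K+1}.
\]
In particular, if $\delta>(1-R)^2$ in Theorem~\ref{thm:threshold}, then $\limsup\lambda(C)<1$ and $\EE\,\Theta(C)=O(1)$.
This is the case whenever $\limsup g/N<R(1-R)$.
\end{theorem}

A few examples show the scope of these results.
\begin{enumerate}
\item For each fixed square $q$, there are curves with $g/N\to1/(\sqrt q-1)$ \cite{TVZ82,GS95}.
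Their codes achieve capacity with bounded overhead when $R(1-R)>1/(\sqrt q-1)$.
This covers $0.22\le R\le0.78$ for $q=49$, and $0.08\le R\le0.92$ for $q=256$.
For $q=256$ and $R=\frac12$, the worst-case guarantee asks for about $N/15$ extra symbols, while the expected overhead is eventually less than half a symbol.
\item If $g=o(N)$ and $K/N\to R\in(0,1)$, then exactly $K$ random coordinates determine the codeword with probability $1-O(g/N)$.
This applies to the full-length Hermitian, Suzuki, and Ree codes, none of which satisfy $g=o(\sqrt q)$.
\item Any linear codes of rate $\frac12$ with $\liminf(d+d^\perp)/N>\frac12$ achieve capacity with bounded overhead, with no assumption of symmetry.
By Proposition~\ref{prop:sharp} and Theorem~\ref{thm:ag-overhead}, the last $\frac12$ cannot be replaced by a smaller constant valid for all fields.
\end{enumerate}

We next return to the question of \cite{PCZ21}.
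In the secret sharing scheme of \cite{CC06}, one fixes a further rational point $P_0$ outside the support of $G$, with $\dim\sL(G-P_0)=K-1\ge1$.
The dealer draws $f\in\sL(G)$ uniformly subject to $f(P_0)$ being the secret, and gives $f(P_i)$ to player $i$.
The worst-case bounds say nothing about coalitions whose size lies in an interval of length $2g$ around $K$.
For typical coalitions, this interval has bounded length.

\begin{corollary}
\label{cor:sharing}
Suppose that $\Lambda=\frac gK+\frac g{N-K+1}<1$, and let $u\ge0$.
Each of the following holds with probability at least $1-\Lambda^{u+1}/(1-\Lambda)$, whenever the coalition size lies in $[0,N]$:
\begin{enumerate}
\item a uniformly random coalition of $K+u$ players can recover the secret;
\item a uniformly random coalition of $K-1-u$ players has no information about the secret.
\end{enumerate}
\end{corollary}

\subsection{The limiting law of the overhead}

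For a prime $p$, let $\Theta_p$ be the random variable with
\[
\PP[\Theta_p\le u]=\prod_{i>u}(1-p^{-i})\quad\text{for integers }u\ge0,
\qquad\text{so that}\qquad
\EE\,\Theta_p=\sum_{i\ge1}\frac1{p^i-1}.
\]
The product is the limiting probability that a uniformly random $K\times(K+u)$ matrix over $\FF_p$ has rank $K$.
Thus $\Theta_p$ is the limiting overhead of a random linear code.
Our last result shows that the hypothesis of Theorem~\ref{thm:overhead} already forces this law.

\begin{theorem}
\label{thm:law}
Fix a field $\FF_q$ of characteristic $p$.
Consider a sequence of linear codes over $\FF_q$ with $N\to\infty$, $K/N\to R\in(0,1)$, and $\limsup\lambda(C)<1$, such as AG codes with $\limsup g/N<R(1-R)$.
Then, for every $u\ge0$,
\[
\liminf\PP[\Theta(C)\le u]\ge\PP[\Theta_p\le u],
\qquad\text{and}\qquad
\limsup\EE\,\Theta(C)\le\EE\,\Theta_p.
\]
If $q=p$, then $\Theta(C)$ converges in law to $\Theta_p$, and $\EE\,\Theta(C)\to\EE\,\Theta_p$.
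\end{theorem}

\noindent
By Serre's construction of curves with $N\ge c\,g\log q$ \cite{Ser83}, for each $R$ there are AG codes satisfying these hypotheses over every sufficiently large prime field.

\begin{remark}[Role of the characteristic]
When $q$ is not prime, we obtain only the inequality.
Under these hypotheses $p$ cannot be replaced by $q$, since extending scalars from $\FF_p$ to $\FF_q$ changes neither the distances nor the overhead.
\end{remark}

\subsection{Related work}

\paragraph{Algebraic geometry codes}
The closest result to ours is that of \cite{PCZ21}, who prove that the schemes of \cite{CC06} are asymptotically threshold when $q\to\infty$ and $g=o(\sqrt q)$, and who also give partial results for fixed $q$.
Erasure list decoding of AG codes is studied in \cite{DJX14}.
Randomly punctured AG codes are shown in \cite{BDGZ23} to approach list decoding capacity, over fields whose size grows as the gap shrinks.
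As far as we know, no family of AG codes of rate in $(0,1)$ over one fixed field was previously known to achieve capacity on the erasure channel.

\paragraph{Distance and sharp thresholds}
Tillich and Z\'emor \cite{TZ00} proved that a large minimum distance makes the decoding threshold sharp, but their theorem does not locate the threshold.
Generalized Hamming weights are used to bound the failure probability in \cite{Did06}, and to compare the bit and block thresholds in \cite{PSZ25}.
Theorem~\ref{thm:overhead} locates the threshold, to within a bounded number of symbols, from $d$ and $d^\perp$ alone.

\paragraph{Capacity for structured codes}
Kudekar et al.\ \cite{KKM17} proved that doubly transitive codes achieve capacity for bitwise erasure decoding, and that Reed--Muller and BCH codes do so for block decoding.
Recently, \cite{HKMU26} reduced the gap to $N^{-1/2+o(1)}$ for Reed--Muller codes, and \cite{PSZ26} proved capacity for tensor codes.
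Our Lemma~\ref{lem:exchange} rests on the symmetry behind the area theorem of \cite{AKtB04}, which is central to \cite{KKM17}: the last coordinate revealed is a uniformly random one among those revealed.
We use this symmetry on the event that exactly one dimension remains undetermined.

\paragraph{Rank universality}
For matrices with independent entries, the limiting law of the corank over $\FF_p$ is known to be insensitive to the law of the entries \cite{KK01,Woo19}.
In Theorem~\ref{thm:law} the matrix is deterministic, and only the choice of columns is random.
We recover approximate independence from the pinning lemma of \cite{Mon08,RT12}.
Pinning has been applied to the ranks of sparse random matrices in \cite{CEGHR19}.

\subsection{Open problems}

\begin{enumerate}
\item Decide whether codes on curves attaining the Drinfeld--Vl\u{a}du\c{t} bound achieve capacity at all rates, and over all fields of square order.
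The examples in Proposition~\ref{prop:sharp} need growing fields, and we do not claim that \eqref{eq:threshold} is optimal for any fixed $q$.
\item Classify the possible limits in Theorem~\ref{thm:law} when $q$ is not prime.
Are they all mixtures of the laws of random codes over subfields of $\FF_q$?
\item Find an analog of Theorem~\ref{thm:threshold} for evaluation codes on surfaces, with another inequality in the place of Clifford's theorem.
\end{enumerate}

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$ and view words as functions on $[N]$.
For $S\subseteq[N]$, we write $C(S)$ for the space of codewords that vanish on $S$.
An \emph{information set} is a set $B$ of size $K$ with $C(B)=0$.
For a uniformly random ordering of $[N]$, we write $S_n$ for the set of its first $n$ elements.
For an AG code, we identify $S\subseteq[N]$ with the divisor $\sum_{i\in S}P_i$, and we write $\ell(A)=\dim\sL(A)$ for a divisor $A$.
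Unless otherwise stated, limits are taken as $N\to\infty$.
Logarithms are natural.

\subsection{Organization}

Section~\ref{sec:exchange} proves the basic inequality and deduces Theorem~\ref{thm:overhead}.
Section~\ref{sec:ag} combines it with Clifford's theorem to prove the results on AG codes.
Section~\ref{sec:law} proves Theorem~\ref{thm:law} for general linear codes, and uses no geometry.

\section{Bounded overhead for linear codes}
\label{sec:exchange}

\subsection{Background on coranks}

Fix a linear code $C\subseteq\FF_q^N$ of dimension $K$.
For $S\subseteq[N]$, let
\[
\kappa(S)=\dim C(S),\qquad
\nu(S)=\dim\{z\in C^\perp: z\text{ is supported in }S\}.
\]
The columns of a generator matrix indexed by $S$ have rank $K-\kappa(S)=|S|-\nu(S)$.
Hence
\begin{equation}
\label{eq:index}
\nu(S)=\kappa(S)+|S|-K.
\end{equation}
Adding one element to $S$ lowers $\kappa(S)$ by $0$ or $1$, and $K+\Theta(C)$ is the first $n$ with $\kappa(S_n)=0$.
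A set has $\nu(S)>0$ exactly when its complement fails to determine the codewords of $C^\perp$.
Therefore
\begin{equation}
\label{eq:dual}
\PP[\nu(S_{K-u})>0]=\PP[\Theta(C^\perp)>u]\qquad\text{for }0\le u\le K.
\end{equation}

We will need two further counts:
\begin{align*}
a(S)&=\#\{y\notin S:\kappa(S\cup\{y\})=\kappa(S)\},\\
b(S)&=\#\{x\in S:\kappa(S\setminus\{x\})=\kappa(S)+1\}.
\end{align*}
The first is the number of common zeros of $C(S)$ outside $S$.
By \eqref{eq:index}, the second is the number of common zeros, inside $S$, of the dual codewords supported in $S$.

\subsection{The exchange inequality}

Write $\pi_n=\PP[\kappa(S_n)=1]$.
The corank equals $1$ just before it reaches $0$, so
\begin{equation}
\label{eq:last-step}
\PP[\Theta(C)=u]\le\pi_{K-1+u}.
\end{equation}

\begin{lemma}
\label{lem:exchange}
Let $1\le n\le N$, and let $\alpha,\beta\ge0$ satisfy $\alpha+\beta<1$.
Suppose that
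\begin{align*}
a(S)&\le\alpha\,(N-n+1)&&\text{whenever }|S|=n-1\text{ and }\kappa(S)=1,\\
b(S)&\le\beta\, n&&\text{whenever }|S|=n\text{ and }\kappa(S)=1.
\end{align*}
Then $\pi_n\le(\alpha+\beta)\pi_{n-1}$.
\end{lemma}

\begin{proof}
If $\kappa(S_n)=1$, then $\kappa(S_{n-1})$ is $1$ or $2$.
Given $S_{n-1}$, the $n$th element of the ordering is uniform outside $S_{n-1}$.
So
\[
\PP[\kappa(S_{n-1})=1,\ \kappa(S_n)=1]\le\alpha\,\pi_{n-1}.
\]
Given $S_n$, the same element is uniform in $S_n$.
So
\[
\PP[\kappa(S_{n-1})=2,\ \kappa(S_n)=1]\le\beta\,\pi_n.
\]
Adding these gives $\pi_n\le\frac{\alpha}{1-\beta}\pi_{n-1}$.
Finally, $(\alpha+\beta)(1-\beta)-\alpha=\beta(1-\alpha-\beta)\ge0$.
\end{proof}

\subsection{Sufficient condition: Proof of Theorem~\ref{thm:overhead}}

\begin{proof}[Proof of Theorem~\ref{thm:overhead}]
We check the hypotheses of Lemma~\ref{lem:exchange} for every $n\ge K$, with $\alpha=\alpha(C)$ and $\beta=\beta(C)$.

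Suppose that $|S|=n-1$ and $\kappa(S)=1$.
A nonzero word of $C(S)$ has at least $d$ nonzero coordinates, all outside $S$.
Thus
\[
\frac{a(S)}{N-n+1}\le1-\frac d{N-n+1}\le\alpha(C).
\]

Suppose that $|S|=n$ and $\kappa(S)=1$.
By \eqref{eq:index}, the dual codewords supported in $S$ form a space of dimension $n-K+1\ge1$.
By the Singleton bound, the union of their supports has size at least $d^\perp+n-K$.
Thus $0\le b(S)\le K-d^\perp$, and
\[
\frac{b(S)}n\le1-\frac{d^\perp}K\le\beta(C).
\]

It follows that $\pi_{K-1+u}\le\lambda(C)^u\pi_{K-1}\le\lambda(C)^u$, and we conclude by \eqref{eq:last-step}.
\end{proof}

Summing the geometric series for $C$ and for $C^\perp$, and using \eqref{eq:dual}, we obtain for $\lambda=\lambda(C)<1$ the two tail bounds
\begin{equation}
\label{eq:tails}
\PP[\kappa(S_{K+u})>0]\le\frac{\lambda^{u+1}}{1-\lambda},
\qquad
\PP[\nu(S_{K-u})>0]\le\frac{\lambda^{u+1}}{1-\lambda}.
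\end{equation}

\section{Codes on curves}
\label{sec:ag}

\subsection{Background on special divisors}

We use two classical theorems, both proved in Chapter~1 of \cite{Sti09}.
The Riemann--Roch theorem implies that every divisor $A$ satisfies $\ell(A)\ge\deg A+1-g$, with equality if $\deg A>2g-2$.
Clifford's theorem states that
\[
\ell(A)\le1+\tfrac12\deg A\qquad\text{whenever }0\le\deg A\le2g-2.
\]

Let $C$ be an AG code as in Definition~\ref{def:ag}.
Since $m<N$, evaluation is injective on $\sL(G)$, and so $\kappa(S)=\ell(G-S)$.
The following consequence of the two theorems does not mention the genus.

\begin{lemma}
\label{lem:clifford}
If $Z\subseteq[N]$ has $\kappa(Z)\ge1$ and $\nu(Z)\ge1$, then $2(\kappa(Z)-1)\le m-|Z|$.
\end{lemma}

\begin{proof}
Let $A=G-Z$, of degree $m-|Z|$.
Since $\ell(A)\ge1$, we have $\deg A\ge0$.
By \eqref{eq:index} and the bound $K\ge m+1-g$,
\[
\ell(A)=K-|Z|+\nu(Z)>\deg A+1-g.
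\]
So $\deg A\le2g-2$, and Clifford's theorem applies to $A$.
\end{proof}

\subsection{Overhead: Proofs of Theorem~\ref{thm:ag-overhead} and Corollary~\ref{cor:sharing}}

\begin{proof}[Proof of Theorem~\ref{thm:ag-overhead}]
We have $s=m+1-K$, so $0\le s\le g$.
Since $d\ge d^*$, we have $\alpha(C)\le s/(N-K+1)$.

To bound $\beta(C)$, we show that the support $Z$ of any nonzero dual codeword has size at least $K+1-s$.
We may assume that $|Z|\le K$.
Then $\nu(Z)\ge1$, and $\kappa(Z)\ge K-|Z|+1\ge1$ by \eqref{eq:index}.
Lemma~\ref{lem:clifford} gives $2(K-|Z|)\le m-|Z|$, which is to say $|Z|\ge2K-m=K+1-s$.
Hence $\beta(C)\le s/(K+1)$.

In the setting of Theorem~\ref{thm:threshold}, we have $s/N\to1-R-\delta$, and so
\[
\limsup\lambda(C)\le\frac{1-R-\delta}{R(1-R)}.
\]
The right-hand side is less than $1$ exactly when $\delta>(1-R)^2$, and then Theorem~\ref{thm:overhead} bounds $\EE\,\Theta(C)$.
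The last claim follows from $s\le g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharing}]
Let $C$ and $C'$ be the AG codes on $P_1,\dots,P_N$ with divisors $G$ and $G-P_0$.
Their dimensions are $K$ and $K-1$, so $\lambda(C),\lambda(C')\le\Lambda$ by Theorem~\ref{thm:ag-overhead}.

A coalition $S$ with $C(S)=0$ recovers $f$, and hence the secret.
If no nonzero word of $(C')^\perp$ is supported in $S$, then $C'$ projects onto $\FF_q^S$.
In that case the shares of $S$ are uniform on $\FF_q^S$ for every value of the secret.
The two claims now follow from \eqref{eq:tails}, applied to $C$ and to $C'$ respectively.
\end{proof}

\subsection{Square-root threshold: Proof of Theorem~\ref{thm:threshold}}

Above the critical genus, Lemma~\ref{lem:exchange} may give nothing near $n=K$.
However, Clifford's theorem makes both of its hypotheses easier to satisfy as $n$ grows.

\begin{lemma}
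\label{lem:ab}
Let $C$ be an AG code and suppose that $\kappa(S)=1$.
Then $a(S)\le m-|S|$.
If moreover $|S|\ge K$, then $b(S)\le m-|S|$.
\end{lemma}

\begin{proof}
A nonzero codeword has at most $m$ zeros, which gives the first claim.

For the second, let $Z$ be obtained from $S$ by deleting the $b=b(S)$ common zeros of the dual codewords supported in $S$.
Then $\nu(Z)=\nu(S)=|S|-K+1\ge1$, and so $\kappa(Z)=b+1$ by \eqref{eq:index}.
Lemma~\ref{lem:clifford} gives $2b\le m-|S|+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Fix $\epsilon<\epsilon_1<\epsilon_2<\min\{1-R,\sqrt\delta\}$, and let $N$ be large.
Suppose that $(1-\epsilon_2)N\le n\le m$, so that $n\ge K$.
By Lemma~\ref{lem:ab}, the bounds on $a$ and $b$ required in Lemma~\ref{lem:exchange} hold with
\[
\alpha=\frac{m-n+1}{N-n+1},\qquad\beta=\frac{m-n+1}{n}.
\]
Put $e=N-n+1$.
Then $m-n+1=e-d^*$ and $n=N+1-e$, so
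\[
\alpha+\beta=\frac{(e-d^*)(N+1)}{e(N+1-e)}=1-\frac{(N+1)d^*-e^2}{e(N+1-e)}.
\]
Since $e\le\epsilon_2N+1$ and $\epsilon_2^2<\delta$, this is at most $1-c$ for a constant $c>0$.
Thus $\pi_n\le(1-c)\pi_{n-1}$.
The same inequality holds for $n>m$, where $\pi_n=0$.

Iterating, we find $\pi_n\le\exp(-\Omega(N))$ uniformly for $n\ge(1-\epsilon_1)N$.
If $\kappa(S_n)>0$, then $\kappa(S_{n'})=1$ for some $n'\ge n$.
So, in the same range,
\[
\PP[\kappa(S_n)>0]\le\sum_{n'\ge n}\pi_{n'}\le\exp(-\Omega(N)).
\]
The number of unerased coordinates is at least $(1-\epsilon_1)N$ with probability $1-\exp(-\Omega(N))$, and given this number the unerased set is uniform.
This proves the main claim.

Finally, $\delta\ge1-R-\limsup g/N$.
Hence $\limsup g/N\le R(1-R)$ implies $\delta\ge(1-R)^2$.
\end{proof}

\subsection{Hyperelliptic curves: Proof of Proposition~\ref{prop:sharp}}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
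Let $N$ be even and large, and set $g=\lfloor(1-R-\delta)N\rfloor$ and $m=\lfloor(1-\delta)N\rfloor$.
The assumptions on $\delta$ give $2g-2<m<N$.
Take the smooth projective model of $y^2=h(x)$, where $h$ is squarefree of degree $2g+1$ over a finite field of odd characteristic.
Let $P_\infty$ be its point at infinity.
After enlarging the field, we may choose $N/2$ values of $x$ at which $h$ is a nonzero square.
Let $P_1,\dots,P_N$ be the $N/2$ pairs of points above them, and let $G=mP_\infty$.
The resulting code has $K=m+1-g=(R+o(1))N$ and $d^*=(\delta+o(1))N$.

The function $x$ has a double pole at $P_\infty$ and no other pole.
So $\sL(G)$ contains every polynomial in $x$ of degree at most $m/2$.
If at most $m/2$ of the pairs contain an unerased point, then some nonzero such polynomial vanishes at all unerased points, and decoding fails.
The number of these pairs is binomial with mean $(1-\epsilon^2)N/2$.
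When $\epsilon^2>\delta$, it is less than $m/2$ with probability tending to $1$.
\end{proof}

\section{Convergence to the law of a random code}
\label{sec:law}

\subsection{Background on pinning}

The following form of the pinning lemma \cite{Mon08,RT12} says that conditioning on boundedly many variables makes a typical small set of variables nearly independent.
We include its short proof.

\begin{lemma}
\label{lem:pinning}
Let $(X_x)_{x\in B}$ be a finite family of random variables with values in $\FF_q$, and let $k,M\ge1$.
There is a set $Q\subseteq B$ with $|Q|<M$ such that, for $x_1,\dots,x_k$ independent and uniform in $B$,
\[
\EE\, d_{\mathrm{TV}}\Big(\mathrm{Law}\big(X_{x_1},\dots,X_{x_k}\mid X_Q\big),\ \bigotimes_{i=1}^k\mathrm{Law}\big(X_{x_i}\mid X_Q\big)\Big)\le k\sqrt{\frac{\log q}M}.
\]
Here the expectation is over $x_1,\dots,x_k$ and $X_Q=(X_x)_{x\in Q}$.
\end{lemma}

\begin{proof}
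Let $z_1,z_2,\dots$ be independent and uniform in $B$.
Let $h_i$ be the conditional entropy $H(X_{z_{i+1}}\mid X_{z_1},\dots,X_{z_i})$, averaged over these indices.
The sequence $h_i$ is nonincreasing and lies in $[0,\log q]$.
For $Q=\{z_1,\dots,z_i\}$, the chain rule shows that the expected relative entropy of the first law in the statement with respect to the second is
\[
\sum_{l=0}^{k-1}(h_i-h_{i+l}).
\]
The sum of these quantities over $0\le i<M$ is at most $k^2\log q$.
So some choice of $i$ and of $Q$ gives expected relative entropy at most $k^2(\log q)/M$.
The result follows from the inequalities of Pinsker and Jensen.
\end{proof}

\subsection{Common zeros of the undetermined codewords}

Given the first $n$ elements of the ordering, the corank stays the same at the next step with probability $a(S_n)/(N-n)$.
For a uniformly random matrix over $\FF_p$, this probability would be $p^{-\kappa(S_n)}$.
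The next proposition compares the two.

\begin{proposition}
\label{prop:zeros}
Under the hypotheses of Theorem~\ref{thm:law}, fix an integer $t$ and let $n=K+t$.
Then
\[
\EE\,\max\Big\{0,\ \frac{a(S_n)}{N-n}-p^{-\kappa(S_n)}\Big\}\to0.
\]
If $q=p$, then moreover
\[
\EE\,\Big|\frac{a(S_n)}{N-n}-p^{-\kappa(S_n)}\Big|\to0.
\]
\end{proposition}

The idea is to expand the words of $C(S_n)$ in the basis dual to a nearby information set.
The value of a word at a random coordinate then becomes a long sum, whose terms are nearly independent after pinning.
The distance makes many coefficients of this sum nonzero, and the dual distance makes many of its variables nonconstant.
The condition $\lambda(C)<1$ forces these two sets of terms to overlap.

\begin{proof}
Write $S=S_n$, $\alpha=\alpha(C)$, and $\beta=\beta(C)$.
Fix $\eta>0$ with $\alpha+\beta\le1-\eta$ for all large $N$.
We use integer parameters $j,\tau,M$, and take the limits $N\to\infty$, then $M\to\infty$, then $\tau\to\infty$, and finally $j\to\infty$.
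Call a quantity \emph{negligible} if it tends to zero in this iterated limit, and call an event \emph{typical} if its complement has negligible probability.
If $\kappa(S)>j$, then $\kappa(S_{n+j})>0$.
So, by \eqref{eq:tails}, typically $\kappa(S)\le j$.

\medskip\noindent\emph{Step 1: A nearby information set.}
Given $S$, choose uniformly a set $J\subseteq S$ of size $\tau$ and a set $I\subseteq[N]\setminus S$ of size $2\tau$.
Let $T=(S\setminus J)\cup I$.
Then $T$ is a uniform set of size $n+\tau$, and given $T$ the set $I$ is a uniform subset of $T$ of size $2\tau$.

By \eqref{eq:tails}, typically $T$ contains an information set.
Choose one, $B$, by a rule depending only on $T$.
Since $|T\setminus B|=t+\tau$ does not depend on $N$, the elements of $I$ in random order are, given $T$, within $o(1)$ in total variation of $2\tau$ independent uniform elements of $B$.
In particular, typically $I\subseteq B$.

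For $x\in B$, let $e_x$ be the codeword equal to $1$ at $x$ and to $0$ on the rest of $B$.
A word $c\in C(S)$ vanishes on $B\setminus I$, so $c=\sum_{x\in I}c(x)e_x$.
Let $W$ be the space of linear functionals on $C(S)$, and let $\ev_x\in W$ denote evaluation at $x$.
Let $y$ be uniform in $[N]\setminus T$, independently of $I$ and $J$ given $T$, and put $X_x=e_x(y)$.
Then
\begin{equation}
\label{eq:expansion}
\ev_y=\sum_{x\in I}X_x\,\ev_x\qquad\text{in }W.
\end{equation}
The sets $S$ and $T$ differ in $3\tau$ elements, so
\begin{equation}
\label{eq:a-as-prob}
\frac{a(S)}{N-n}=\PP_y[\ev_y=0]+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: Pinning.}
Given $T$, apply Lemma~\ref{lem:pinning} to $(X_x)_{x\in B}$ with $k=2\tau$, obtaining a set $Q$ that depends only on $T$.
Write $\PP_*$ for probability conditional on $S,I,J$, and $X_Q$.
Under $\PP_*$, the total variation distance between the law of $(X_x)_{x\in I}$ and the product of its marginals has negligible expectation.

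\medskip\noindent\emph{Step 3: Many terms fluctuate.}
Let $y'$ be an independent copy of $y$ under $\PP_*$, and put $X'_x=e_x(y')$.
Since $X_Q$ takes at most $q^M$ values, $\PP[y=y']\le q^M/(N-|T|)=o(1)$.
When $y\ne y'$, the identity
\[
c(y)-c(y')=\sum_{x\in B}(X_x-X'_x)\,c(x)\qquad\text{for all }c\in C
\]
describes a nonzero dual codeword.
So $X_x\ne X'_x$ for at least $d^\perp-2\ge(1-\beta-o(1))K$ elements $x\in B$.
Given $T$, the set $I$ is independent of $(y,y')$.
By Chebyshev's inequality, typically
\begin{equation}
\label{eq:dual-overlap}
\#\{x\in I:X_x\ne X'_x\}\ge(1-\beta-\eta/4)\,2\tau.
\end{equation}
By Markov's inequality, typically the event \eqref{eq:dual-overlap} has $\PP_*$-probability at least $\frac12$.

On the other hand, each nonzero $c\in C(S)$ is nonzero on at least $d\ge(1-\alpha-o(1))(N-n)$ coordinates outside $S$.
Given $S$, the set $I$ is uniform outside $S$.
By Chebyshev's inequality and a union bound over at most $q^j$ words, typically
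\begin{equation}
\label{eq:primal-overlap}
\#\{x\in I:c(x)\ne0\}\ge(1-\alpha-\eta/4)\,2\tau\qquad\text{for all nonzero }c\in C(S).
\end{equation}
Two subsets of $I$ of the sizes in \eqref{eq:dual-overlap} and \eqref{eq:primal-overlap} share at least $\eta\tau$ elements.
Hence, typically,
\begin{equation}
\label{eq:overlap}
\sum_{x\in I:\ c(x)\ne0}\PP_*[X_x\ne X'_x]\ge\frac{\eta\tau}2\qquad\text{for all nonzero }c\in C(S).
\end{equation}

\medskip\noindent\emph{Step 4: Fourier inversion.}
Suppose that $\kappa(S)\le j$ and that \eqref{eq:overlap} holds.
For $v\in W$, let
\[
w(v)=\sum_{x\in I}\PP_*\big[(X_x-X'_x)\,\ev_x=v\big],
\]
and call $v$ \emph{heavy} if $w(v)\ge\eta\tau/(2q^j)$.
Since $|W|\le q^j$, inequality \eqref{eq:overlap} shows that for every nonzero $c\in C(S)$ there is a heavy $v$ with $v(c)\ne0$.
So the heavy vectors span $W$ over $\FF_q$.
The additive group $\Gamma$ that they generate therefore has $|\Gamma|\ge p^{\kappa(S)}$, and $\Gamma=W$ if $q=p$.

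Let $Y$ be the sum in \eqref{eq:expansion}, with the $X_x$ replaced by independent variables having the same marginals under $\PP_*$.
Let $\psi$ be an additive character of $W$ that is nontrivial on $\Gamma$.
Then $\psi(v)\ne1$ for some heavy $v$.
As $\psi(v)$ is a $p$th root of unity, $1-\operatorname{Re}\psi(v)\ge8/p^2$.
Thus
\begin{align*}
|\EE_*\psi(Y)|^2
&=\prod_{x\in I}\EE_*\operatorname{Re}\psi\big((X_x-X'_x)\,\ev_x\big)\\
&\le\exp\Big(-\sum_{v\in W}w(v)\big(1-\operatorname{Re}\psi(v)\big)\Big)
\le\exp\Big(-\frac{4\eta\tau}{p^2q^j}\Big),
\end{align*}
where we used that each factor $r$ of the product is nonnegative and satisfies $r\le e^{-(1-r)}$.
This bound is negligible.

Exactly a $1/|\Gamma|$ fraction of the characters of $W$ are trivial on $\Gamma$.
So $\PP_*[Y=0]$, which is the average of $\EE_*\psi(Y)$ over all $\psi$, is at most $p^{-\kappa(S)}$ plus a negligible error.
If $q=p$, then only the trivial character is trivial on $\Gamma$, and $\PP_*[Y=0]$ equals $p^{-\kappa(S)}$ up to a negligible error.

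By Step 2, the same conclusions hold for $\PP_*[\ev_y=0]$, with errors of negligible expectation.
We average over $X_Q$ and use \eqref{eq:a-as-prob}, noting that all the quantities compared lie in $[0,1]$ on the atypical events.
This shows that the expectations in the statement are negligible.
They do not depend on $j$, $\tau$, or $M$, so they tend to zero as $N\to\infty$.
\end{proof}

\subsection{Coupling with a random matrix: Proof of Theorem~\ref{thm:law}}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Fix $\lambda<1$ with $\lambda(C)\le\lambda$ for all large $N$, and fix integers $u\ge0$ and $L\ge1$.
By \eqref{eq:index} and \eqref{eq:tails}, $\kappa(S_{K-L})=L$ except with probability at most $\lambda^{L+1}/(1-\lambda)$.

Let $(\widetilde\kappa_n)_{n\ge K-L}$ be the Markov chain that starts at $L$ and, from state $i$, stays at $i$ with probability $p^{-i}$ and otherwise moves to $i-1$.
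This is the codimension of the span of a growing list of independent uniform vectors in $\FF_p^L$.
Hence
\[
\PP[\widetilde\kappa_{K+u}=0]=\prod_{i=u+1}^{u+L}(1-p^{-i}).
\]

Couple the steps of $\kappa(S_n)$ and $\widetilde\kappa_n$ using a common uniform variable in $[0,1]$ at each time, with each process staying in place when this variable is below its conditional probability of staying.
Both processes move by at most one per step.
So the inequality $\kappa(S_n)\le\widetilde\kappa_n$ can first be violated only at a step where the two start out equal, the first stays, and the second moves.
By Proposition~\ref{prop:zeros}, this has probability $o(1)$ at each of the $L+u$ steps up to time $K+u$.
Therefore
\[
\liminf\PP[\Theta(C)\le u]\ge\prod_{i=u+1}^{u+L}(1-p^{-i})-\frac{\lambda^{L+1}}{1-\lambda}.
\]
Letting $L\to\infty$ gives the first claim.

If $q=p$, the second part of Proposition~\ref{prop:zeros} shows that the two processes separate in either direction with probability $o(1)$ at each step.
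The same argument then gives $\PP[\Theta(C)\le u]\to\PP[\Theta_p\le u]$.

Finally, $\EE\,\Theta(C)=\sum_{u\ge0}\PP[\Theta(C)>u]$, and by \eqref{eq:tails} the terms are bounded by a summable sequence that does not depend on $N$.
The claims about expectations follow by dominated convergence.
\end{proof}

\end{document}
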